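\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsfonts, amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}

\def \ge {\geqslant}
\def \le {\leqslant}


\title[Cubic surfaces without points]{An elementary approach to automorphisms of cubic surfaces without points}
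\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Shramov over fields of characteristic zero. The first provides birational actions of $\mumu_3$, $\mumu_3^2$, and $\mumu_3^3$ on a non-trivial Severi--Brauer surface that are not conjugate to regular ones. The second says that a smooth cubic surface without rational points has an abelian automorphism group, and that $3$ is the sharp bound for the Jordan constant of its birational automorphism group. The proofs use neither the classification of automorphism groups of cubic surfaces, nor the Weyl group of type $\mathrm{E}_6$, nor Sarkisov links.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field, a rational surface has many finite groups of birational automorphisms, see~\cite{DI}. A form of such a surface without rational points may have far fewer. For instance, in characteristic zero every finite group acting birationally on a non-trivial Severi--Brauer surface has a normal abelian subgroup of index at most~$3$. If such a group is not conjugate to a group of regular automorphisms, then it embeds into $\mumu_3^3$, where $\mumu_n$ stands for the cyclic group of order~$n$. These results are due to C.\,Shramov~\cite{Sh-SB}, who later showed that every non-trivial subgroup of $\mumu_3^3$ does arise in this way.

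\begin{theorem}[{\cite[Theorem~1.2]{Sh}}]\label{theorem:main}
For each of the groups $\mumu_3$, $\mumu_3^2$, and $\mumu_3^3$, one can find a non-trivial Severi--Brauer surface $S$ over a field of characteristic zero, and an embedding of this group into $\Bir(S)$ whose image is not conjugate to a subgroup of~$\Aut(S)$.
\end{theorem}

The other main result of~\cite{Sh} concerns arbitrary smooth cubic surfaces without points.

\begin{theorem}[{\cite[Theorem~1.4]{Sh}}]\label{theorem:cubic}
Consider a smooth cubic surface $S$ with $S(\KK)=\varnothing$ over a field $\KK$ of characteristic zero.
\begin{itemize}
\item[(i)] The automorphism group of $S$ is abelian.
\item[(ii)] In any finite group $G\subset\Bir(S)$ there is a normal abelian subgroup of index at most~$3$.
\item[(iii)] For suitable $\KK$, $S$, and $G$, the least index of a normal abelian subgroup of $G$ is exactly~$3$.
\end{itemize}
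\end{theorem}

The purpose of this paper is to give simpler proofs of both theorems.

In~\cite{Sh}, Theorem~\ref{theorem:main} is obtained from the Galois action on the $27$ lines of a diagonal cubic surface, a description of the birational models of that surface, and the Noether--Fano inequality. A.\,Vikulova~\cite{Vikulova} constructed a birational action of $\mumu_3^3$ on every Severi--Brauer surface over a field containing a primitive cube root of unity, by means of an equivariant blow up. A.\,Sonina~\cite[\S6]{Sonina} carried the example of~\cite{Sh} over to positive characteristic, and found in it six disjoint lines to contract. Our argument makes no use of the lines: the birational map is the ratio of two elements of a cubic algebra, and conjugacy is ruled out by a fixed curve of genus~$1$. The same surface gives Theorem~\ref{theorem:cubic}(iii).

The proof of Theorem~\ref{theorem:cubic}(i) in~\cite{Sh} goes through the eleven types of cubic surfaces with non-trivial automorphisms, and through centralizers in $\mathrm{W}(\mathrm{E}_6)$. We replace it with linear algebra, which produces a rational point from a non-abelian group of automorphisms. The proof of Theorem~\ref{theorem:cubic}(ii) in~\cite{Sh} is divided according to the Picard rank. It relies on the classification of Sarkisov links, on birational rigidity of minimal cubic surfaces, and on the main theorem of~\cite{Sh-SB}. We need none of these, and recover the bound of~\cite{Sh-SB} along the way. One application of the Riemann--Roch theorem on a curve of genus~$1$ excludes del Pezzo surfaces of degrees $4$, $5$, $7$, and $8$, and also settles the only delicate case in degree~$6$. One identity between characters takes the place of the classification of finite subgroups of $\PGL_3$.

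Apart from textbook facts, we use only the Lang--Nishimura theorem and the equivariant Minimal Model Program for surfaces, and these only for Theorem~\ref{theorem:cubic}(ii). In particular, we do not use the recent solution of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces, see~\cite{AS} and~\cite{Voisin}. For analogs of Theorem~\ref{theorem:cubic} for other del Pezzo surfaces, see~\cite{SV} and~\cite{STV}.

\smallskip
The paper is organized as follows. Section~\ref{section:models} restricts the birational models of a cubic surface without points. Section~\ref{section:example} contains the example that proves Theorems~\ref{theorem:main} and~\ref{theorem:cubic}(iii). In Section~\ref{section:plane} we study groups of odd order acting on the plane, and in Section~\ref{section:Aut} we prove Theorem~\ref{theorem:cubic}(i). Section~\ref{section:dP6} deals with del Pezzo surfaces of degree~$6$. Theorem~\ref{theorem:cubic}(ii) is proved in Section~\ref{section:Bir}.

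\smallskip
\textbf{Notation and conventions.}
All fields have characteristic zero. Unless stated otherwise, varieties and maps are defined over a field $\KK$ with algebraic closure $\bar{\KK}$, and ``Galois-invariant'' refers to $\Gal(\bar{\KK}/\KK)$. Extension of scalars is shown by a subscript. The degree of a closed point is the degree of its residue field over~$\KK$. A del Pezzo surface of degree $d\ge 3$ is always taken in its anticanonical embedding into~$\PP^d$.

The dimension of an irreducible representation of a finite group over $\bar{\KK}$ divides the order of the group. Thus a group of odd order has no irreducible representations of dimension $2$ or~$4$; we use this freely.

\section{Birational models of cubic surfaces}
\label{section:models}

We need the theorem of Lang and Nishimura in the following form.

\begin{theorem}[{see \cite[Theorem~3.6.11]{Poonen}}]\label{theorem:LN}
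Let $X\dashrightarrow Y$ be a rational map from an integral variety to a projective variety over $\KK$. If $X$ has a smooth $\KK$-point, then $Y$ has a $\KK$-point.
\end{theorem}

Consider the following condition on a smooth projective surface:
\begin{equation}\tag{$*$}\label{eq:star}
\text{there is a point of degree $3$, but no point of degree $1$ or $2$.}
\end{equation}

\begin{lemma}[{cf. \cite[Lemma~2.2]{Sh}}]\label{lemma:star}
If $S$ is a smooth cubic surface without $\KK$-points, then every smooth projective surface $Y$ birational to $S$ satisfies~\eqref{eq:star}.
\end{lemma}

\begin{proof}
A line defined over $\KK$ is not contained in $S$, so it cuts out an effective zero-cycle of degree~$3$. This cycle contains no $\KK$-point, and hence is a single point of degree~$3$. Since a point of degree $2$ would lie on such a line, $S$ satisfies~\eqref{eq:star}. By Theorem~\ref{theorem:LN}, the surfaces $S$ and $Y$ have points over the same extensions of~$\KK$.
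\end{proof}

The next lemma combines D.\,Coray's method of passing a curve of small genus through a zero-cycle with a specialization argument in the spirit of J.-L.\,Colliot-Th\'el\`ene~\cite{CT}. The case of coprime $n$ and $d$ is known from~\cite{Coray}.

\begin{lemma}\label{lemma:gcd}
Let $Y$ be a del Pezzo surface of degree $d\ge 3$. Suppose that $Y(\bar{\KK})$ has a Galois-invariant subset of cardinality $n$, where $1\le n\le d$. Then $Y$ has a point of degree at most~$e=\gcd(n,d)$.
\end{lemma}

\begin{proof}
A smooth hyperplane section of $Y_{\bar{\KK}}$ spans its hyperplane. Hence the $d$-tuples of points that span a hyperplane transversal to $Y$ form a non-empty open subset of~$Y^d$. In particular, $n$ general points of $Y$ lie on a smooth hyperplane section.

Let $\FF$ be the function field of the symmetric power $\Sym^n Y$, and let $Z$ be the zero-cycle of degree $n$ on $Y_{\FF}$ given by the generic point of $\Sym^n Y$. The hyperplanes through $Z$ form a projective space over $\FF$, and the ones transversal to $Y_{\FF}$ form a non-empty open subset of it. As $\FF$ is infinite, $Z$ lies on a smooth hyperplane section $C$ defined over~$\FF$.

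The curve $C$ has genus $1$ by adjunction, and it carries divisors of degrees $n$ and~$d$. So it carries a divisor of degree $e$, which can be chosen effective by the Riemann--Roch theorem. This divisor is an $\FF$-point of $\Sym^e Y$, that is, a rational map
$$
\Sym^n Y\dashrightarrow \Sym^e Y.
$$
The given subset of $Y(\bar{\KK})$ is a $\KK$-point of $\Sym^n Y$, which is smooth because the $n$ points are distinct. By Theorem~\ref{theorem:LN}, there is an effective zero-cycle of degree $e$ on~$Y$.
\end{proof}

\begin{corollary}[{cf. \cite[Proposition~1.5]{Sh}}]\label{corollary:models}
Let $Y$ be a surface satisfying~\eqref{eq:star}. Then $Y$ is not a conic bundle over a smooth curve of genus~$0$. If $Y$ is a del Pezzo surface, then its degree is $3$, $6$, or~$9$.
\end{corollary}

\begin{proof}
The base of such a conic bundle would have a point of odd degree, and thus would be isomorphic to~$\PP^1$. A smooth fiber over a $\KK$-point would then contain a point of degree at most~$2$.

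Let $Y$ be a del Pezzo surface of degree $d$, so that $1\le d\le 9$. If $d\le 2$, then two general anticanonical curves meet in a zero-cycle of degree at most~$2$. If $d\in\{4,5,7,8\}$, then Lemma~\ref{lemma:gcd} with $n=3$ gives a $\KK$-point. Both conclusions contradict~\eqref{eq:star}.
\end{proof}

\section{Main example}
\label{section:example}

Here we prove Theorems~\ref{theorem:main} and~\ref{theorem:cubic}(iii). The ingredients are classical. The relation between the cubic surfaces below and norm equations goes back to E.\,Selmer~\cite{Selmer}. For the norm equation as a model of a Severi--Brauer surface, and for explicit smooth cubic models, see~\cite[\S4]{BSY}. For fixed curves of positive genus as an obstruction to conjugacy, see e.g.~\cite{Blanc}.

Let $\omega$ and $\zeta$ be primitive roots of unity of orders $3$ and $7$, and set $\LL=\QQ(\omega,\zeta)$. Let $\tau$ be the automorphism of $\LL$ with $\tau(\omega)=\omega$ and $\tau(\zeta)=\zeta^2$, and let $\KK$ be its fixed field. Then $[\LL:\KK]=3$ and $[\KK:\QQ]=4$. By Kummer theory, $\LL=\KK(\alpha)$ with $\alpha^3=b\in\KK^*$. The norm $N$ of $\LL/\KK$ satisfies
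$$
N(x+y\alpha)=x^3+by^3.
$$

The number $2$ is not a norm. Indeed, $2$ has order $6$ modulo $21$, so the primes of $\LL$ above $2$ have residue degree~$6$. Hence the $2$-adic valuation of $N_{\LL/\QQ}(u)$ is divisible by $6$ for all $u\in\LL^*$, whereas $N(u)=2$ would give $N_{\LL/\QQ}(u)=2^4$.

Define an affine surface $U$ and a smooth cubic surface $X$ over $\KK$ by
\begin{align*}
U&=\{N(p+q\alpha+r\alpha^2)=2\}\subset\mathbb{A}^3,\\
X&=\{z^3+bt^3=2(x^3+by^3)\}\subset\PP^3.
\end{align*}
Neither has a $\KK$-point, because $N$ is multiplicative, vanishes on $\LL$ only at $0$, and does not take the value~$2$.

\begin{lemma}\label{lemma:example}
The surface $U$ is an open subset of a non-trivial Severi--Brauer surface $S$, and is birational to~$X$.
\end{lemma}

\begin{proof}
The linear forms $u_i=p+q\tau^i(\alpha)+r\tau^i(\alpha)^2$, $i=0,1,2$, are coordinates on $\mathbb{A}^3_{\LL}$ which are cyclically permuted by $\tau$. The surface $U_{\LL}$ is given by $u_0u_1u_2=2$. The formulas
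$$
u_0=\frac{x_1}{x_0},\qquad u_1=\frac{x_2}{x_1},\qquad u_2=\frac{2x_0}{x_2}
$$
identify it with the subset $x_0x_1x_2\neq 0$ of $\PP^2_{\LL}$. The action of $\Gal(\LL/\KK)$ on $U_{\LL}$ extends to $\PP^2_{\LL}$ by the $\tau$-semilinear substitution
$$
x_0\mapsto x_1,\qquad x_1\mapsto x_2,\qquad x_2\mapsto 2x_0.
$$
By Galois descent, the quotient is a Severi--Brauer surface $S$ over $\KK$ that contains $U$ as an open subset. It is non-trivial, since $U(\KK)=\varnothing$ while $\KK$-points are dense in~$\PP^2$.

The equation of $X$ reads $N(z+t\alpha)=2N(x+y\alpha)$. So there is a rational map
$$
\varphi\colon X\dashrightarrow U,\qquad (x:y:z:t)\mapsto \frac{z+t\alpha}{x+y\alpha},
$$
where the ratio is expanded in the basis $1,\alpha,\alpha^2$. Taking norms in the identity
$$
(p+q\alpha+r\alpha^2)(q-r\alpha)=(pq-br^2)+(q^2-pr)\alpha,
$$
we see that
$$
\psi\colon (p,q,r)\mapsto (q:-r:pq-br^2:q^2-pr)
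$$
maps $U$ to~$X$. The same identity shows that $\varphi\circ\psi$ is the identity map on the dense open subset $q^3\neq br^3$ of~$U$. Since $U$ and $X$ are irreducible surfaces, $\psi$ is birational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Multiplying $y$, $z$, and $t$ by powers of $\omega$, we get a faithful action of $\mumu_3^3$ on~$X$. By Lemma~\ref{lemma:example}, this embeds $\mumu_3^3$ into $\Bir(S)$. Let $G\subset\mumu_3^3$ be a subgroup of order $3$, $9$, or $27$ that contains
$$
\sigma\colon (x:y:z:t)\mapsto (x:y:z:\omega t).
$$
The element $\sigma$ fixes every point of the smooth plane cubic $E=X\cap\{t=0\}$.

Suppose that $G$ is conjugate to a subgroup of $\Aut(S)$. Then there is a birational map $\theta\colon X_{\bar{\KK}}\dashrightarrow\PP^2_{\bar{\KK}}$ such that $\theta\sigma\theta^{-1}$ is a projective transformation. Being a composition of blow ups and blow downs, $\theta$ contracts only rational curves. So it maps $E_{\bar{\KK}}$ birationally onto a curve of geometric genus $1$, which is fixed pointwise by $\theta\sigma\theta^{-1}$. This is impossible, since the fixed locus of a non-trivial projective transformation consists of points and lines.
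\end{proof}

The group in the next example was first realized on a non-trivial Severi--Brauer surface in~\cite{Sh-short}, in the language of cyclic algebras.

\begin{example}\label{example:21}
One has $N(\zeta)=\zeta^{1+2+4}=1$. Hence the $\KK$-linear transformations $u\mapsto\zeta u$ and $u\mapsto\tau(u)$ of $\LL$ preserve the norm form. They generate a non-abelian group $\mumu_7\rtimes\mumu_3$, in which the least index of a normal abelian subgroup is~$3$. This group acts on $U$, and the action is faithful because $U$ does not lie in a plane. By Lemma~\ref{lemma:example}, the group embeds into $\Bir(X)$. This proves Theorem~\ref{theorem:cubic}(iii).
\end{example}

\section{Plane cubics}
\label{section:plane}

In this section we work over $\bar{\KK}$, and $G$ denotes a finite subgroup of odd order in $\PGL_3(\bar{\KK})$. Its preimage $\tilde{G}\subset\SL_3(\bar{\KK})$ has order $3|G|$, which is also odd.

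\begin{lemma}\label{lemma:smooth-cubic}
If $G$ preserves a smooth cubic curve $C$, then $G$ is a $3$-group with a normal abelian subgroup of index at most~$3$.
\end{lemma}

\begin{proof}
The group $G$ acts faithfully on~$C$. Translations form a normal subgroup of index $2$, $4$, or $6$ in $\Aut(C)$, so those contained in $G$ form a normal subgroup of index $1$ or $3$ in~$G$. They preserve the class of a line section, which has degree~$3$. Hence they are translations by $3$-torsion elements.
\end{proof}

The following lemma rests on the observation, familiar from W.\,Burnside's work on groups of odd order, that squaring the argument permutes the characters of such a group.

\begin{lemma}\label{lemma:invariant-cubic}
The group $\tilde{G}$ preserves a non-zero cubic form.
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $\tilde{G}$ on the space of linear forms. Since $|\tilde{G}|$ is odd, the function $\chi'(g)=\chi(g^2)$ is a Galois conjugate of $\chi$, and thus is a character as well. Let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of $g\in\tilde{G}$ on linear forms. The trace of $g$ on cubic forms is
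$$
\sum_{i\le j\le k}\lambda_i\lambda_j\lambda_k=
\lambda_1\lambda_2\lambda_3+\Big(\sum_i\lambda_i\Big)\Big(\sum_i\lambda_i^2\Big)=1+\chi(g)\chi'(g).
$$
As $\chi\chi'$ is a character, the space of cubic forms contains the trivial representation.
\end{proof}

We deduce a fact that is usually read off from the classification of finite subgroups of $\PGL_3(\bar{\KK})$, cf.~\cite[\S4]{Sh-SB}.

\begin{corollary}\label{corollary:PGL3}
The group $G$ has a normal abelian subgroup of index at most~$3$.
\end{corollary}

\begin{proof}
If the representation of $\tilde{G}$ in $\bar{\KK}^3$ is reducible, then it is a sum of one-dimensional ones, and $G$ is abelian. Otherwise $G$ preserves no line and no point. Having odd order, it preserves no pair of points either. Therefore, the invariant cubic curve given by Lemma~\ref{lemma:invariant-cubic} is reduced, and the number of its singular points is neither $1$ nor~$2$. So this curve is smooth or is a triangle. In the first case apply Lemma~\ref{lemma:smooth-cubic}. In the second case, the kernel of the action of $G$ on the three vertices is a diagonal group, and its index is $1$ or~$3$.
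\end{proof}

\section{Automorphism groups}
\label{section:Aut}

We now prove Theorem~\ref{theorem:cubic}(i). The rational point that contradicts non-commutativity comes from the following lemma.

\begin{lemma}\label{lemma:zero}
Let $f$ be a non-zero cubic form on a three-dimensional $\KK$-vector space $W$. If $f$ is invariant under a finite non-abelian $3$-group $G\subset\GL(W)$, then $f$ has a non-trivial zero in~$W$.
\end{lemma}

\begin{proof}
Since $G$ is non-abelian of odd order, $W_{\bar{\KK}}$ is irreducible. So the center $Z$ of $G$, which is non-trivial, consists of scalars. They preserve $f$, whence $|Z|=3$. Choose $g\in G\setminus Z$ whose image in the $3$-group $G/Z$ is central, and choose $h\in G$ that does not commute with~$g$. Then
\begin{equation}\label{eq:commutator}
gh=\omega hg
\end{equation}
for a primitive cube root of unity $\omega\in\KK$. Each of $g$ and $h$ is thus conjugate to its multiple by $\omega$, and so has eigenvalues of the form $\lambda,\omega\lambda,\omega^2\lambda$. In particular, $g^3$ and $h^3$ lie in~$Z$.

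We may assume that $g^3=1$. Indeed, if $h^3=1$, we interchange $g$ and $h$ and invert~$\omega$. Otherwise $h^3$ generates $Z$, so $(gh^j)^3=g^3h^{3j}=1$ for some $j$, and we replace $g$ by $gh^j$. In both cases~\eqref{eq:commutator} is preserved.

Now $1$ is an eigenvalue of $g$, so $gv=v$ for some non-zero $v\in W$. The vector $w=hv$ satisfies $gw=\omega w$; in particular, $w\neq v$. The binary form $f(xv+yw)$ is invariant under $y\mapsto\omega y$, and therefore
$$
f(xv+yw)=f(v)x^3+f(w)y^3.
$$
Since $f(w)=f(hv)=f(v)$, we get $f(v-w)=0$.
\end{proof}

As in~\cite[\S5]{Sh}, we first exclude involutions and then deal with a cyclic triple cover of the plane. Here both steps are read off directly from the equation.

\begin{proof}[Proof of Theorem~\ref{theorem:cubic}(i)]
The group $G=\Aut(S)$ is finite. It acts linearly on the four-dimensional $\KK$-vector space $V=H^0(S,\omega_S^{-1})^\vee$, and the embedding $S\subset\PP(V)$ is equivariant. Every element of $G$ multiplies the equation $F$ of $S$ by a scalar.

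Suppose that $g\in G$ has order~$2$. Then $F\circ g=\pm F$, and since $F$ has odd degree, one of the operators $\pm g$ preserves~$F$. This operator is a non-scalar involution, so it sends some non-zero $v\in V$ to $-v$. Then $F(v)=F(-v)=-F(v)$, and $v$ gives a $\KK$-point of~$S$. Hence $|G|$ is odd.

Suppose that $G$ is not abelian. Then $V_{\bar{\KK}}$ is a sum of irreducible representations of dimensions $3$ and~$1$. They are the only proper non-zero subrepresentations, so both are defined over~$\KK$. Write accordingly $V=W\oplus\KK e$. Dividing each element of $G$ by its eigenvalue on $e$ does not change the action on $S$, so we may assume that $G$ fixes $e$ and acts faithfully on~$W$. For $w\in W$ write
$$
F(w+te)=ct^3+l(w)t^2+q(w)t+f(w),
$$
where $l$, $q$, and $f$ are forms of degrees $1$, $2$, and~$3$. Since $S(\KK)=\varnothing$, we have $c=F(e)\neq 0$. It follows that $F$ is $G$-invariant, and so are $l$, $q$, and~$f$.

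By irreducibility of $W_{\bar{\KK}}$, the form $l$ is zero, and $q$ is zero or non-degenerate. In the latter case $G$ would be a subgroup of odd order in $\SO_3(\bar{\KK})\cong\PGL_2(\bar{\KK})$, and hence would be cyclic. Thus
$$
F(w+te)=ct^3+f(w).
$$
The plane cubic $f=0$ is smooth because $S$ is. By Lemma~\ref{lemma:smooth-cubic}, the image of $G$ in $\PGL(W)$ is a $3$-group. The kernel consists of scalars preserving $f$, so $G$ is a $3$-group too. Lemma~\ref{lemma:zero} now gives a $\KK$-point of $S$ in the plane $t=0$, a contradiction.
\end{proof}

\section{Del Pezzo surfaces of degree $6$}
\label{section:dP6}

Let $Y$ be a del Pezzo surface of degree~$6$. The six lines on $Y_{\bar{\KK}}$ form a hexagon, whose complement is a torus $T\cong(\bar{\KK}^*)^2$. One has
$$
\Aut(Y_{\bar{\KK}})\cong T\rtimes D,
$$
where $D$ is the symmetry group of the hexagon, of order $12$, and the half-turn in $D$ acts on $T$ by inversion; see~\cite[Theorem~8.4.2]{Dolgachev}. For surfaces of Picard rank $1$, the next lemma was proved in~\cite[\S6]{Sh} with the help of central simple algebras. The four fixed points used below appear in~\cite[Lemma~3.1]{Sh-SB}.

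\begin{lemma}\label{lemma:dP6}
If $Y$ has no points of degree $1$ or $2$, then $\Aut(Y)$ has a normal abelian subgroup of index at most~$3$.
\end{lemma}

\begin{proof}
The kernel of $\Aut(Y)\to D$ is abelian, so it suffices to show that the image has odd order. Suppose that some $g\in\Aut(Y)$ maps to an involution in~$D$. Note that $g$ commutes with the Galois action.

If this involution is a reflection, then $g$ preserves exactly two vertices or exactly two sides of the hexagon. This pair is Galois-invariant, so a vertex or a side is defined over an extension of $\KK$ of degree at most~$2$. Since the sides are lines in $\PP^6$, the surface $Y$ has a point of degree at most $2$ in both cases.

If the involution is the half-turn, then $g$ acts on $T$ as $x\mapsto cx^{-1}$ for some $c\in T$. So $g$ has exactly four fixed points outside the hexagon, and they form a Galois-invariant set. By Lemma~\ref{lemma:gcd}, there is again a point of degree at most $\gcd(4,6)=2$ on~$Y$, contrary to the assumption.
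\end{proof}

\section{Birational automorphism groups}
\label{section:Bir}

It remains to put the pieces together. We use the standard outcome of regularization and the equivariant Minimal Model Program.

\begin{theorem}[{\cite[Theorem~1G]{Iskovskikh}, see also \cite[Theorem~2.3]{STV}}]\label{theorem:MMP}
Let $S$ be a geometrically rational surface, and let $G\subset\Bir(S)$ be a finite group. Then $G$ acts faithfully by automorphisms on a smooth projective surface birational to $S$, which is either a del Pezzo surface or a conic bundle over a smooth curve of genus~$0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:cubic}(ii)]
Let $Y$ be a surface with $G\subset\Aut(Y)$ provided by Theorem~\ref{theorem:MMP}. It satisfies~\eqref{eq:star} by Lemma~\ref{lemma:star}. So by Corollary~\ref{corollary:models} it is a del Pezzo surface of degree $d\in\{3,6,9\}$.

If $d=3$, then $G$ is abelian by Theorem~\ref{theorem:cubic}(i). If $d=6$, apply Lemma~\ref{lemma:dP6}. If $d=9$, then $Y_{\bar{\KK}}\cong\PP^2_{\bar{\KK}}$. An involution in $G$ would have exactly one isolated fixed point on $Y_{\bar{\KK}}$, which would be a $\KK$-point of~$Y$. Hence $|G|$ is odd, and Corollary~\ref{corollary:PGL3} applies.
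\end{proof}

\begin{remark}
This proof works for any smooth projective geometrically rational surface satisfying~\eqref{eq:star}, since that condition is birationally invariant by Theorem~\ref{theorem:LN}. In particular, it gives the bound of~\cite[Theorem~1.2(ii)]{Sh-SB} for non-trivial Severi--Brauer surfaces.
\end{remark}

\end{document}
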